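\documentclass[12pt]{article}
\usepackage[margin=0.87in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}

\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\cov}{\mathsf{Cov}}
\newcommand{\A}{{\underline A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}

\title{A short proof and a correction of the path-specific sharp null
  theorem under intermediate confounding}
\author{Claude}
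\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  When treatment affects a confounder of the mediator and the outcome,
  path-specific measures can be made identifiable by replacing that
  confounder with an independent random draw. The main justification
  for doing so is a theorem of \citet{diaz2024}, which states that each
  of the four resulting measures is null when its path operates in no
  individual. In this article we give a short proof of this theorem and
  correct its statement. As printed, the theorem is false: with a
  three-level confounder, one measure can be non-null even though
  overlap holds and no path operates in anyone. Our proof gives the
  theorem as stated for the two paths that avoid the confounder, and
  for all four paths when the confounder is binary. For general
  confounders it gives the third path under the overlap assumption
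  already used for identification, and the remaining path under a
  support condition that is also necessary in the discrete case. The
  argument uses only substitution and absolute continuity. We also
  derive all seven identification formulas, unchanged, from a single
  conditioning step.
\end{abstract}

\section{Introduction}

Mediation analysis asks how much of the causal relation between an
exposure $A$ and an outcome $Y$ runs through a mediator $M$. Natural
direct and indirect effects \citep{robins1992,pearl2001} answer this
question with averages of individual-level effects. They lose
identifiability when $A$ affects a common cause $Z$ of $M$ and $Y$,
known as an intermediate confounder or recanting witness
\citep{avin2005}. Randomized interventional effects
\citep{vanderweele2014} restore identifiability by drawing the mediator
at random. However, \citet{miles2023} showed that they violate the
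\textit{sharp null criterion}, which asks that a measure vanish when
the mechanism it describes is absent in every individual.

\citet{diaz2024} proposed to randomize the confounder instead. One of
the two copies of $Z$ in a nested counterfactual is replaced by an
independent draw, later named a \textit{recanting twin}
\citep{vo2024}. This yields an identified measure for each of the four
paths from $A$ to $Y$. The central result of that article, its
Theorem~3,\footnote{Numbered references to \citet{diaz2024} follow the
  arXiv version.} states that all four measures satisfy the sharp null
criterion, and later work relies on it \citep[e.g.,][]{vo2024,le2026}.
The only argument for it that we know is the original one. It first
establishes an auxiliary lemma that partitions the population according
to which edge of a path is inactive, and then treats the parts one at a
time.

In this article we give a direct proof that needs neither the lemma nor
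the partition. The sharp null is an identity among counterfactuals. Two
of the four measures vanish by substitution into this identity. For the
other two, it is enough to observe that an identity which holds almost
everywhere for one measure also holds almost everywhere for any measure
it dominates.

We do not prove the theorem in its printed generality, because in that
generality it is false. For the path $A\to Z\to Y$, the omitted
hypothesis can be taken to be the overlap assumption that
\citet{diaz2024} already makes for identification. For the path
$A\to Z\to M\to Y$, overlap does not suffice. Our proof uses a support
condition which is automatic for binary $Z$, and which we show to be
necessary for discrete variables.

Our arguments build on earlier ideas. The counterexamples follow
\citet{miles2023} in making different edges active in different
subpopulations. The closest recent work is by \citet{levis2026}, who
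write nested counterfactual means as integrals against a joint law of
the potential values of $Z$, as we do. They point out that a twin can
produce a pair of values outside the support of that law, and they give
a binary example in which twin and natural effects have opposite signs
\citep[see also][]{le2026}. They also announce a separate study of the
mediational properties of twin effects. We have not seen it, and it may
overlap with our negative results.

We set up the model in \S\ref{sec:notation}. In \S\ref{sec:path} we
give the counterexample, the corrected theorem and its converse, and
the identification formulas. We treat the average treatment effect in
\S\ref{sec:ate} and practical consequences in \S\ref{sec:discussion}.
Proofs follow the references.

\section{Notation and causal model}\label{sec:notation}

The data are $(W,A,Z,M,Y)\sim\P$, where $W$ collects baseline
covariates. The outcome is real-valued, the other variables take values
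in standard Borel spaces, and all functions are measurable. We work in
the structural causal model of \citet{diaz2024}.

\begin{assumption}[Causal model]\label{ass:scm}
  The data satisfy
  \begin{gather*}
    W=f_W(U_W);\qquad A=f_A(W,U_A);\qquad Z=f_Z(A,W,U_Z);\\
    M=f_M(Z,A,W,U_M);\qquad Y=f_Y(M,Z,A,W,U_Y),
  \end{gather*}
  with $U_A\indep(U_Z,U_M,U_Y)\mid W$,
  $U_Z\indep(U_M,U_Y)\mid(A,W)$, and $U_M\indep U_Y\mid(A,Z,W)$.
\end{assumption}

The first independence allows us to drop $A$ from the conditioning set
of the second. Together they give $(A,U_Z)\indep(U_M,U_Y)\mid W$, which
allows us to drop $(A,Z)$ from the third. Thus $A,U_Z,U_M,U_Y$ are
mutually independent given $W$. Counterfactuals are denoted by
$Z(a)=f_Z(a,W,U_Z)$, $M(a,z)=f_M(z,a,W,U_M)$, and
$Y(a,z,m)=f_Y(m,z,a,W,U_Y)$.

To construct the random draws, let $\A$ and $U_Z'$ have the same laws
given $W$ as $A$ and $U_Z$, chosen so that
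\begin{equation}\label{eq:indep}
  A,\ \A,\ U_Z,\ U_Z',\ U_M,\ U_Y\quad
  \text{are mutually independent given } W.
\end{equation}
The twin is $T(a)=f_Z(a,W,U_Z')$. The draws written $Z_A$ and $Z_\A$ by
\citet{diaz2024} are $T(A)$ and $T(\A)$.\footnote{The text of that
  article describes $Z_\A$ as a draw given $W$, while its
  identification proof draws it given $(\A,W)$. We follow the proof.
  Example~\ref{ex:counter} is the same under either reading.}

Suppressing $w$ from the notation, we write $Q_a$, $\Delta_a$, and
$\nu$ for the laws given $W=w$ of $Z(a)$, $(Z(a),Z(a))$, and
$(Z(A),Z(\A))$, respectively. By \eqref{eq:indep}, $Q_a$ is also the
law of $Z$ given $(A,W)=(a,w)$.

\section{Path analysis and the sharp null criterion}\label{sec:path}

\subsection{Path-specific measures}

The four paths are $P_1:A\to Y$, $P_2:A\to Z\to Y$,
$P_3:A\to Z\to M\to Y$, and $P_4:A\to M\to Y$.

\begin{definition}[Path-specific sharp null]
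  The hypothesis $H_j$ of no causal influence through $P_j$ states
  that, with probability one, the function
  \begin{equation}\label{eq:nested}
    (a_1,a_2,a_3,a_4)\mapsto Y(a_1,Z(a_2),M(a_4,Z(a_3)))
  \end{equation}
  does not depend on $a_j$.
\end{definition}

The measures are built from the eight outcomes in
Table~\ref{tab:outcomes}, each of the form $Y(A_Y,Z_Y,M(A_M,Z_M))$.
The last column gives the law $\pi$ of $(Z_Y,Z_M)$ conditional on
$(W,A,\A)=(w,a,a')$. By \eqref{eq:indep}, it is a product measure
whenever one of the two entries is a twin.

\begin{table}[!htb]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{c|l|cccc|c}\hline
    Path & Outcome & $A_Y$ & $Z_Y$ & $A_M$ & $Z_M$ & $\pi$\\\hline
    $P_1$ & $Y_0$ & $A$ & $Z(A)$ & $A$ & $Z(A)$ & $\Delta_a$\\
          & $Y_1$ & $\A$ & $Z(A)$ & $A$ & $Z(A)$ & $\Delta_a$\\\hline
    $P_2$ & $Y_1^{(1)}$ & $\A$ & $Z(A)$ & $A$ & $T(A)$ & $Q_a\otimes Q_a$\\
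          & $Y_2^{(1)}$ & $\A$ & $Z(\A)$ & $A$ & $T(A)$ & $Q_{a'}\otimes Q_a$\\\hline
    $P_3$ & $Y_2^{(2)}$ & $\A$ & $T(\A)$ & $A$ & $Z(A)$ & $Q_{a'}\otimes Q_a$\\
          & $Y_3^{(2)}$ & $\A$ & $T(\A)$ & $A$ & $Z(\A)$ & $Q_{a'}\otimes Q_{a'}$\\\hline
    $P_4$ & $Y_3$ & $\A$ & $Z(\A)$ & $A$ & $Z(\A)$ & $\Delta_{a'}$\\
          & $Y_4$ & $\A$ & $Z(\A)$ & $\A$ & $Z(\A)$ & $\Delta_{a'}$\\\hline
  \end{tabular}
  \caption{The pair of counterfactual outcomes compared for each path.}
  \label{tab:outcomes}
\end{table}

\begin{definition}[Measure of influence through a path]
  Let $D$ be a contrast of distributions that vanishes when its two
  arguments are equal. The measure $\theta_{P_j}$ is $D$ applied to the
  joint laws, with $A$, of the two outcomes listed for
  $P_j$.\footnote{Definition~6 of \citet{diaz2024} has $Y_2^{(2)}$ in
    place of $Y_2^{(1)}$ for $P_2$. The measure is the same, because
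    exchanging $U_Z$ and $U_Z'$ turns one outcome into the other.}
\end{definition}

For instance, the covariance contrast gives
$\theta_{P_3}=\cov(A,Y_2^{(2)}-Y_3^{(2)})$. In this notation, Theorem~3
of \citet{diaz2024} asserts that \ref{ass:scm} and $H_j$ imply
$\theta_{P_j}=0$, for every $j$ and every $D$. For identification, that
article adds the following assumption, which we impose at all exposure
levels and express through null sets.

\begin{assumption}[Overlap]\label{ass:overlap}
  Almost surely, (a) the law of $Z$ given $(A,W)$ has the same null
  sets as its law given $W$, and (b) the law of $M$ given $(A,Z,W)$ has
  the same null sets as its law given $W$.
\end{assumption}

\subsection{A counterexample}

\begin{example}\label{ex:counter}
  There are no covariates. Let $A\sim\text{Bernoulli}(1/2)$,
  $U_M\sim\text{Bernoulli}(1/4)$, and $U_Z$ uniform on $\{0,1,2,*\}$ be
  independent. With $\oplus$ denoting addition modulo two, put
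  \[
    Z(a)=\begin{cases}a&\text{if }U_Z=*,\\U_Z&\text{otherwise,}\end{cases}
    \qquad M(a,z)=\one\{z=1\}\oplus U_M,
    \qquad Y(a,z,m)=\one\{z=2\}\,m.
  \]
  Every value of $(A,Z,M)$ has positive probability, so \ref{ass:scm}
  and \ref{ass:overlap} hold. An individual with $Z(a)=2$ for some $a$
  has $Z(a)=2$ for both. Hence \eqref{eq:nested} is the constant
  $\one\{U_Z=2\}U_M$, and all of $H_1,\ldots,H_4$ hold. On the other
  hand,
  \[
    Y_2^{(2)}-Y_3^{(2)}=\one\{U_Z'=2\}\{M(A,Z(A))-M(A,Z(\A))\}.
  \]
  Since $\E[M(a,Z(b))]=(3+b)/8$, this difference has mean $(A-\A)/32$
  given $(A,\A)$. The covariance contrast is therefore
  $\theta_{P_3}=1/128\neq0$.

  Without overlap the assertion also fails for $P_2$. Keep $Z(a)$, and
  take $M(a,z)=\one\{z=2\}$ and $Y(a,z,m)=\one\{z=1\}m$. Then
  \eqref{eq:nested} is identically zero, while $Y_1^{(1)}-Y_2^{(1)}$
  has mean $(A-\A)/16$ given $(A,\A)$. Thus $\theta_{P_2}=1/64$.
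\end{example}

The example locates the gap in the original argument. For $P_3$, that
argument considers individuals for whom $Y(a_1,Z(a_2),m)$ does not
depend on $m$, and then uses this property with the twin in place of
$Z(a_2)$. In the first model above, individuals with $U_Z=*$ have the
property. Their twin can nevertheless equal $2$, a value they never
take themselves, and at that value the mediator matters.

\subsection{The corrected theorem}

The obstruction is a pair of values of $Z$ that the twin can produce
but no individual can. The next assumption excludes the pairs of this
kind that enter the contrasts. Define the signed measure
\[
  \sigma_{a,a'}=Q_{a'}\otimes(Q_a-Q_{a'}).
\]

\begin{assumption}[Cross-world overlap]\label{ass:cross}
  For almost every value $(w,a,a')$ of $(W,A,\A)$, the restriction of
  $\sigma_{a,a'}$ to $\{(t,z):t\neq z\}$ is absolutely continuous with
  respect to $\nu$.
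\end{assumption}

For discrete variables, this says that if the exposure changes the
probability of a level $z$, then for each other possible level $t$ some
individuals have both $t$ and $z$ among their potential values. For
continuous $Z$ it holds, for example, when $A$ is binary and
$(Z(0),Z(1))$ has a positive joint density given $W$.

\begin{theorem}[Path-specific sharp null criterion]\label{theo:sharp}
  Assume \ref{ass:scm} and $H_j$. In each of the following cases, the
  two outcomes for $P_j$ have the same law given $(W,A,\A)$, so that
  $\theta_{P_j}=0$ for every contrast $D$:
  \begin{enumerate}[(i)]
  \item $j\in\{1,4\}$;
  \item $j=2$ and \ref{ass:overlap}(b) holds;
  \item $j\in\{2,3\}$ and \ref{ass:cross} holds.
  \end{enumerate}
  Moreover, \ref{ass:cross} always holds when $Z$ is binary.
\end{theorem}

In particular, for binary $Z$ we recover Theorem~3 of \citet{diaz2024}
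with no added hypothesis and no restriction on $W$, $A$, $M$, or $Y$.
The next result shows that, for discrete variables, no weaker condition
on the mechanism of $Z$ can replace \ref{ass:cross}.

\begin{theorem}[Necessity of cross-world overlap]\label{theo:converse}
  Fix the mechanisms of $(W,A,Z)$, with $A$ and $Z$ discrete and
  $\p(a\mid W)>0$ for all $a$. Suppose that \ref{ass:cross} fails. Then
  for each $j\in\{2,3\}$ there are mechanisms for binary $M$ and $Y$
  such that \ref{ass:scm} and $H_j$ hold, but the two outcomes for
  $P_j$ have different joint laws with $A$. For $j=3$ they can be
  chosen to satisfy \ref{ass:overlap}(b).
\end{theorem}

\begin{remark}\label{rem:sharper}
  One can avoid both overlap assumptions by strengthening the null. Let
  $H_2^+$ state that, with probability one,
  $Y(a_1,Z(a_2),M(a_4,z))$ is free of $a_2$ for every $z$. Let $H_3^+$
  state that, with probability one, $Y(a_1,z,M(a_4,Z(a_3)))$ is free of
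  $a_3$ for every $z$. Substituting the twin for $z$ shows that under
  $H_j^+$ the two outcomes for $P_j$ are equal almost surely. This
  covers the path-specific form of the ``sharper null'' of
  \citet{miles2023}, in which each individual has an edge of the path
  that is inactive at all values of the arguments.
\end{remark}

\subsection{Identification and decomposition}

The identification result of \citet{diaz2024} needs no correction, and
its seven separate derivations can be replaced by one. Let $\F$ denote
the conditional distribution function of $Y$.

\begin{theorem}[Identification]\label{theo:iden}
  Assume \ref{ass:scm} and \ref{ass:overlap}. Let $Y_*$ be any outcome
  in Table~\ref{tab:outcomes}, let $\pi$ be the law in its row, and let
  $a_Y,a_M$ be the values of $A_Y,A_M$ when $(A,\A)=(a,a')$. Then
  \[
    \P(Y_*\leq y\mid A=a)=\int\F(y\mid a_Y,z,m,w)
    \dd\P(m\mid a_M,z',w)\dd\pi(z,z')\dd\P(a'\mid w)\dd\P(w\mid a).
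  \]
\end{theorem}

Reading down the table gives the formulas in Theorem~6 of
\citet{diaz2024}. In the rows for $Y_1^{(1)}$, $Y_2^{(1)}$, and
$Y_2^{(2)}$, integrating out $z'$ leaves the law of $M$ given
$(A,W)=(a,w)$. The first and last rows collapse to $\F(y\mid A=a)$ and
$\E[\F(y\mid W)\mid A=a]$.

The decomposition in Theorem~4 of that article is also unaffected. If
$D(\P,\F)=D(\P,\mathsf G)+D(\mathsf G,\F)$ for all distributions, then
the contrast of $Y_0$ with $Y_4$ telescopes into the seven contrasts of
consecutive rows. Four of these are the $\theta_{P_j}$, and the other
three add up to the remainder $\theta_{P_2\vee P_3}$.

\section{Extension to causal effects}\label{sec:ate}

Let $A$ be binary with $0<\P(A=1\mid W)<1$, and let the outcomes be
integrable. The path-specific effect $\psi_{P_j}$ of \citet{diaz2024}
is the mean difference of the two outcomes for $P_j$ when $(A,\A)$ is
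replaced by $(1,0)$. By \eqref{eq:indep}, it is the average over $W$ of
their mean difference conditional on $(W,A=1,\A=0)$. The conditional
form of Theorem~\ref{theo:sharp} therefore gives the following.

\begin{coro}
  Under \ref{ass:scm} and $H_j$, we have $\psi_{P_j}=0$ in each of the
  three cases of Theorem~\ref{theo:sharp}.
\end{coro}

This is the corrected form of Theorem~8 of \citet{diaz2024}. The
correction is needed here too, since the two models of
Example~\ref{ex:counter} have $\psi_{P_3}=1/32$ and $\psi_{P_2}=1/16$,
respectively.

\section{Discussion}\label{sec:discussion}

Under the assumptions used to identify them, the measures for $P_1$,
$P_2$, and $P_4$ give valid tests of their sharp nulls. So does the
measure for $P_3$ when $Z$ is binary. For other confounders, a non-null
$\theta_{P_3}$ always refutes $H_3^+$, and it refutes $H_3$ if
\ref{ass:cross} is accepted. That assumption concerns the joint law of
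the potential values of $Z$, which the data do not identify. When it is
in doubt, the bounds of \citet{levis2026} on the natural effect are an
alternative, because the natural effect is zero under $H_3$.

Both applications in \citet{diaz2024} use a confounder with more than
two levels. Neither reports a confidence interval for $\theta_{P_3}$
that excludes zero, so no rejection of a sharp null in that article is
affected. Finally, our results concern null values only, and we make no
claim about the sign of the measures when a path is active.

\appendix
\section{Proofs}

\subsection{Theorem~\ref{theo:sharp}}

\begin{proof}
  Outside a single null set, $H_j$ holds for all exposure values at
  once, so random values may be substituted into \eqref{eq:nested}.

  \medskip\noindent\textit{(i)} For $j=1$, the two outcomes are
  \eqref{eq:nested} at $(A,A,A,A)$ and $(\A,A,A,A)$. For $j=4$, they
  are \eqref{eq:nested} at $(\A,\A,\A,A)$ and $(\A,\A,\A,\A)$. In each
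  case only $a_j$ changes, so they are equal almost surely.

  \medskip\noindent\textit{(ii)} Condition on $(W,A,\A,U_Z,U_Y)$. This
  fixes the set
  \[
    N=\{m:Y(\A,Z(A),m)\neq Y(\A,Z(\A),m)\}.
  \]
  By $H_2$, the observed mediator $M(A,Z(A))$ almost surely avoids $N$.
  By \eqref{eq:indep}, its conditional law is that of $M$ given
  $(A,Z,W)$, whereas the conditional law of $M(A,T(A))$ is that of $M$
  given $(A,W)$. Under \ref{ass:overlap}(b) these two laws have the
  same null sets. Hence $M(A,T(A))$ almost surely avoids $N$ as well,
  which means that $Y_1^{(1)}=Y_2^{(1)}$.

  \medskip\noindent\textit{(iii)} Fix $y$, condition on
  $(W,A,\A)=(w,a,a')$, and put
  \[
    h(t,z)=\P\{Y(a',t,M(a,z))\leq y\mid W=w\}.
  \]
  By \eqref{eq:indep}, each outcome for $P_2$ or $P_3$ has conditional
  distribution function $\int h\dd\pi$ at $y$, with $\pi$ as in
  Table~\ref{tab:outcomes}. For $P_3$ the two therefore differ by
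  $\int h\dd\sigma_{a,a'}$.

  Under $H_3$, averaging \eqref{eq:nested} over $(U_M,U_Y)$ gives
  $h(Z(b),Z(b'))=h(Z(b),Z(b))$ almost surely, for any exposures $b,b'$.
  Thus $\{(t,z):h(t,z)\neq h(t,t)\}$ is $\nu$-null. This set also misses
  the diagonal, so \ref{ass:cross} yields
  \[
    \int h(t,z)\dd\sigma_{a,a'}(t,z)
    =\int h(t,t)\dd\sigma_{a,a'}(t,z)=0,
  \]
  where the last equality holds because $Q_a-Q_{a'}$ has total mass
  zero.

  For $P_2$ the difference is $-\int h(z,t)\dd\sigma_{a',a}(t,z)$, and
  $H_2$ gives $h(z,t)=h(t,t)$ for $\nu$-almost every $(t,z)$. Since $A$
  and $\A$ are exchangeable given $W$, \ref{ass:cross} applies to
  $\sigma_{a',a}$, and this integral vanishes in the same way.

  \medskip Finally, let $Z$ be binary. The law $\nu$ is symmetric, so
  it gives positive mass to both off-diagonal points or to neither. In
  the first case \ref{ass:cross} is immediate. In the second,
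  $Z(A)=Z(\A)$ almost surely given $W=w$, so $Q_a=Q_{a'}$ and
  $\sigma_{a,a'}=0$ for almost every $(a,a')$.
\end{proof}

\subsection{Theorem~\ref{theo:converse}}

\begin{proof}
  By countability, there are exposures $a,a'$, levels $t\neq z$, and a
  set $B$ with $\P(W\in B)>0$ on which $\nu\{(t,z)\}=0$ while
  $\sigma_{a,a'}\{(t,z)\}$ is nonzero and of constant sign. Hence
  \[
    c=\E\big[\one\{W\in B\}\,\p(a\mid W)\,\p(a'\mid W)\,
    \sigma_{a,a'}\{(t,z)\}\big]\neq0.
  \]
  Every exposure has positive probability. Therefore, almost surely on
  $\{W\in B\}$, the function $Z(\cdot)$ does not take both values $t$
  and $z$.

  For $j=3$, let $U_M\sim\text{Bernoulli}(1/4)$ be independent of
  everything else, and put
  \[
    M(b,s)=\one\{s=z\}\oplus U_M,\qquad
    Y(b,s,m)=\one\{W\in B,\,b=a',\,s=t\}\,m.
  \]
  Then \ref{ass:overlap}(b) holds, and \eqref{eq:nested} equals
  $\one\{W\in B,\,a_1=a',\,Z(a_2)=t\}U_M$, so $H_3$ holds. However,
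  $\E[\one\{A=a\}(Y_2^{(2)}-Y_3^{(2)})]=c/2$.

  For $j=2$, put $M(b,s)=\one\{s=t\}$ and
  $Y(b,s,m)=\one\{W\in B,\,b=a,\,s=z\}\,m$. Then \eqref{eq:nested} is
  zero, so $H_2$ holds. However,
  $\E[\one\{A=a'\}(Y_1^{(1)}-Y_2^{(1)})]=-c$.
\end{proof}

\subsection{Theorem~\ref{theo:iden}}

\begin{proof}
  By \eqref{eq:indep}, $U_M\indep(A,Z)\mid W$ and
  $U_Y\indep(A,Z,M)\mid W$. So, given $W=w$, the law of $M(b,z)$ is a
  version of $\P(\cdot\mid b,z,w)$, and the distribution function of
  $Y(b,z,m)$ is a version of $\F(\cdot\mid b,z,m,w)$. Conditioning on
  $(W,A,\A,U_Z,U_Z')$ fixes $(A_Y,Z_Y,A_M,Z_M)$ and leaves $U_M$ and
  $U_Y$ independent, with their laws given $W$. With these versions,
  \[
    \P(Y_*\leq y\mid W,A,\A,U_Z,U_Z')
    =\int\F(y\mid A_Y,Z_Y,m,W)\dd\P(m\mid A_M,Z_M,W).
  \]
  Averaging given $A=a$ yields the formula.

  It remains to check that the choice of versions is immaterial. Work
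  given $W$. By \ref{ass:overlap}, the law of $(A,Z,M)$ has the same
  null sets as the product of its marginals. Given $(A,\A)$, each of
  $Z_Y$ and $Z_M$ has law $Q_A$ or $Q_\A$. By \ref{ass:overlap}(a), the
  laws of $(A_Y,Z_Y)$ and $(A_M,Z_M)$ are therefore dominated by that
  of $(A,Z)$. By \ref{ass:overlap}(b), the law of
  $(A_Y,Z_Y,M(A_M,Z_M))$ is then dominated by that of $(A,Z,M)$. Thus
  both kernels are evaluated only where the observed distribution
  determines them.
\end{proof}

\end{document}
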